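\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\D}{\Delta}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\NNef}{NNef}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\pNklt}{pNklt}
\DeclareMathOperator{\SBs}{SBs}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[The distance to the non-nef locus]{A sharp degree bound for rational connectedness modulo the non-nef locus}
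\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J40, 14E30, 14M22}

\begin{document}

\begin{abstract}
Broustet and Pacienza proved that a pair $(X,\D)$ with $-(K_X+\D)$ big is rationally connected modulo the union of its non-klt locus and the non-nef locus of $-(K_X+\D)$. Choi and Park replaced this union by the potentially non-klt locus. We show that, when the latter is not empty, every point of $X$ lies at distance at most $\dim X$ from it. Distances are measured by the mobile degree of $-(K_X+\D)$ on chains of rational curves, which is the usual degree in the nef case. The bound can be lowered to the dimension of the fibers of the rational quotient, and it is optimal. The singularities are arbitrary, and the result extends to the case where $-(K_X+\D)$ is only pseudo-effective.
\end{abstract}

\maketitle

\section{Introduction}

The proof by Campana \cite{Cam} and by Koll\'ar, Miyaoka and Mori \cite{KMM} that Fano manifolds are rationally connected is effective: the degree of the connecting curves is bounded in terms of the dimension. The extensions of this theorem to pairs are qualitative. Let $(X,\D)$ be a projective pair and put
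$$L:=-(K_X+\D).$$
Zhang \cite{Z} and Hacon and McKernan \cite{HM} showed that $X$ is rationally connected if the pair is klt and $L$ is big and nef. Broustet and Pacienza \cite[Theorem 1.2]{BP} assumed only that $L$ is big. They proved that, if the union $\NNef(L)\cup\Nklt(X,\D)$ of the non-nef and non-klt loci is not empty, then one of its components is met by a rational curve through a general point. Choi and Park \cite[Theorem 1.3]{CP} obtained the same conclusion for the smaller potentially non-klt locus $\pNklt(X,\D)$, and Fujino \cite[Theorem 1.14]{F} proved a version for quasi-log Fano schemes.

None of these statements controls the degree of the curves. In fact, for irreducible curves there is no bound, already on surfaces.

\begin{ex}\label{ex:hirzebruch}
Let $X$ be the Hirzebruch surface with a section $E$ of self-intersection $-m<0$. Let $F$ be a fiber and $\D=F+\frac{m}{m+1}E$. Then $\Nklt(X,\D)=F$, and $L\equiv\frac{m+2}{m+1}E+(m+1)F$ is ample. An irreducible curve which passes through a general point $x$ and meets $F$ has $L$-degree at least $m+1$. However, the fiber through $x$ followed by $E$ is a chain from $x$ to $F$ of degree $1+\frac{2}{m+1}\le 2$.
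\end{ex}

We prove that chains always behave in this way. To treat divisors which are not nef, we discard the contribution of the base locus to the degree. This gives a number $\ell_L(C)\ge0$ for each curve $C$, defined in \S\ref{SS:length}, and
$$\ell_L(C)=L\cdot C\qquad\text{if } C\cap\NNef(L)=\emptyset .$$
For a point $x$ and a closed subset $V$ of $X$, the \emph{distance} $d_L(x,V)$ is the infimum of $\sum_i\ell_L(C_i)$ over all chains of rational curves $C_1,\dots,C_k$ joining $x$ to $V$. It is infinite if there is no such chain.

Suppose that $L$ is pseudo-effective (pseff). Following \cite{CP}, the \emph{potential log discrepancy} of a prime divisor $E$ over $X$ is
$$a(E):=A_{X,\D}(E)-\sigma_E(L),$$
the log discrepancy minus the asymptotic vanishing order of $L$. Let $W_\varepsilon\subset X$ be the union of the centers of the divisors with $a(E)\le\varepsilon$, and put
$$W(X,\D):=\bigcap_{\varepsilon>0}\overline{W_\varepsilon}.$$
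This closed set equals $\pNklt(X,\D)$ if $L$ is big, and $\Nklt(X,\D)$ if $L$ is nef. It is always contained in $\NNef(L)\cup\Nklt(X,\D)$ (see \S\ref{SS:locus}). Finally, let $r(X)\le\dim X$ be the dimension of a general fiber of the rational quotient of a resolution of $X$. Our main result is as follows.

\begin{thm}\label{thm:main}
Let $(X,\D)$ be a pair such that $L=-(K_X+\D)$ is pseff and $W(X,\D)\ne\emptyset$. Then $W(X,\D)$ has an irreducible component $V$ such that
$$d_L(x,V)\le r(X)\qquad\text{for every }x\in X .$$
Moreover, a general point of $X$ lies on a rational curve which meets $V$.
\end{thm}

For big $L$ the last sentence is the theorem of \cite{BP} and \cite{CP}; in the remaining case $W(X,\D)=\emptyset$ of that theorem, $X$ is rationally connected. Thus Theorem \ref{thm:main} adds a degree bound and removes the bigness assumption. For nef $L$ it takes the following form.

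\begin{cor}\label{cor:nef}
Let $(X,\D)$ be a pair which is not klt and such that $-(K_X+\D)$ is nef. Then $\Nklt(X,\D)$ has an irreducible component $V$ to which every point of $X$ is joined by a chain of rational curves $C_1,\dots,C_k$ with
$$-(K_X+\D)\cdot(C_1+\dots+C_k)\le r(X)\le\dim X .$$
If the pair is log-canonical, the same holds with $V$ any prescribed log-canonical center.
\end{cor}

In particular, $\dim X$ curves suffice if $-(K_X+\D)$ is ample and Cartier. We know of no earlier bound depending only on the dimension, even for ample $L$. The closest result seems to be that of Fujino and Hashizume \cite[Theorem 1.7]{FH}. When $L$ is ample and $\Nklt(X,\D)$ is finite and not empty, they find a rational curve of degree at most $1$ which meets it, but which need not pass through a given point.

Theorem \ref{thm:main} follows from a statement in which the target need not be a non-klt center. It includes an effective form of \cite[Theorem 1.3(2)]{CP}, where $F$ is a component of $\D$.

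\begin{thm}\label{thm:gen}
Let $(X,\D)$ be a pair such that $L=-(K_X+\D)$ is pseff. Let $F$ be a prime divisor over $X$ with $a(F)<1$, and let $\varepsilon>0$. Then there is a prime divisor $E$ over $X$, with $E=F$ or $a(E)<0$, whose center $V$ satisfies
$$d_L(x,V)\le r(X)+\max\{a(F),0\}+\varepsilon\qquad\text{for every }x\in X.$$
Moreover, a general point of $X$ lies on a rational curve which meets $V$.
\end{thm}

Abelian varieties show that $a(F)=1$ cannot be allowed. If $F\subset\PP^n$ is a hyperplane and $\D=(1-a)F$ with $0\le a<1$, then a general point is at distance $n+a$ from $F$, so the bound cannot be lowered. The next example shows that Theorem \ref{thm:main} and Corollary \ref{cor:nef} are optimal for all values of $\dim X$ and $r(X)$.

\begin{ex}\label{ex:sharp}
Let $1\le r\le n$, and let $A$ be a very ample line bundle on an abelian variety of dimension $n-r$. Let $X=\PP(\cO^{\oplus r}\oplus A)$, with tautological class $\xi$, and let $S=\PP(\cO^{\oplus r})\subset X$. Then $r(X)=r$, the class $\xi$ is big and base-point-free, and $-K_X\sim r\xi+S$. Every rational curve $C$ lies in a fiber, so $\xi\cdot C=S\cdot C\ge1$.

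If $\D=S$, then $L=r\xi$ and $W(X,\D)=S$, and $d_L(x,S)\ge r$ for $x\notin S$.

If $r<n$ we may also take $\D=0$. Then $S$ is exceptional for the morphism defined by $\xi$, so $\sigma_S(L)=1$ and $W(X,0)=\NNef(L)=S$. We have $\ell_L(C)\ge r\,\xi\cdot C$ for $C\not\subset S$, so again $d_L(x,S)\ge r$ for $x\notin S$. Here every rational curve has $L\cdot C\ge r+1$. Hence $\ell_L$ cannot be replaced by the ordinary degree in Theorem \ref{thm:main}.
\end{ex}

The proofs in \cite{Z,HM,BP,CP} use the positivity of direct images. We argue differently. An approximation of $L$ and the minimal model program \cite{BCHM} reduce the problem to joining a general point $x$ to a boundary divisor $F$ on a resolution of a klt Fano variety. A recent theorem of Xu \cite{X}, on which our proof depends, provides very free curves in the smooth locus of that variety, with no control on their degree. We take such curves through $x$ and let the two points of $\PP^1$ which map to $x$ and to $F$ collide. A tree of rational curves joining $x$ to $F$ breaks off, and a dimension count bounds its degree for a general limit. This is a variant of Mori's bend-and-break, carried out in Drinfeld's space of quasi-maps. The count was suggested by the relation between log discrepancies and codimensions of contact loci \cite{ELM}.

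\section{Preliminaries}

\subsection{Notation and conventions}

We work over $\CC$. A \emph{pair} $(X,\D)$ consists of a normal projective variety and an effective $\QQ$-divisor such that $K_X+\D$ is $\QQ$-Cartier. If $\pi:Y\to X$ is a resolution, we define $\D_Y$ by $K_Y+\D_Y=\pi^*(K_X+\D)$. The coefficient of a prime divisor $E$ in $\D_Y$ is $1-A_{X,\D}(E)$. Resolutions are projective, ample divisors are $\QQ$-divisors unless stated otherwise, and snc means simple normal crossing.

\begin{lem}\label{lem:exc}
Let $\pi:Y\to X$ be a resolution, $R$ an effective $\pi$-exceptional $\QQ$-divisor and $F\not\subset\Supp R$ a prime divisor. Then $R-\eta F$ is not pseff for any $\eta>0$.
\end{lem}

\begin{proof}
If $F$ is not exceptional, intersect with $(\pi^*H)^{\dim X-1}$ for $H$ ample. Otherwise use Lazarsfeld's lemma that a pseff exceptional divisor is effective \cite[Corollary 13]{KL}.
\end{proof}

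\subsection{Multiplier ideals}

Let $B$ be a big $\QQ$-divisor on a smooth projective variety $Y$ of dimension $n$. Write $\cJ(\|B\|)$ for its asymptotic multiplier ideal and $\fb(|\cdot|)$ for base ideals. We use two facts from \cite[Proposition 9.4.26 and \S\S11.1--11.2]{L}.
\begin{enumerate}
\item[(M1)] If $B$ is Cartier, then $\fb(|kB|)\subset\cJ(\|kB\|)\subset\cJ(\|B\|)^k$ for all $k\ge1$.
\item[(M2)] If $H$ is very ample, $N$ is Cartier and $N-B$ is ample, then the sheaf $\cO_Y(K_Y+nH+N)\otimes\cJ(\|B\|)$ is globally generated.
\end{enumerate}

\subsection{Non-nef and potentially non-klt loci}\label{SS:locus}

For a big $\QQ$-Cartier divisor $B$, let $\ord_E\|B\|$ be the infimum of $\ord_ED$ over the effective divisors $D\sim_\QQ B$. Let $L$ be pseff and $H$ ample on $X$. Denoting stable base loci by $\SBs$, one sets
$$\NNef(L)=\bigcup_{k\ge1}\SBs(L+\tfrac1kH),\qquad \sigma_E(L)=\lim_{k\to\infty}\ord_E\|L+\tfrac1kH\| .$$
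Both are independent of $H$, and the limit is non-decreasing and finite \cite[Chapter III]{N}.

Let $L=-(K_X+\D)$ be pseff. By noetherianity, $W(X,\D)=\overline{W_\varepsilon}$ for all small $\varepsilon>0$. If $L$ is nef, then $a(E)=A_{X,\D}(E)$ takes values in a discrete set, so $W(X,\D)=\Nklt(X,\D)$. Choi and Park define $\pNklt(X,\D)=\bigcap_{\varepsilon>0}W_\varepsilon$. If $L$ is big, this set is closed and equals $W_\varepsilon$ for small $\varepsilon$ \cite[Proposition 1.4 and Lemma 4.3]{CP}, so it equals $W(X,\D)$.

\begin{lem}
If $L$ is pseff, then $W(X,\D)\subset\NNef(L)\cup\Nklt(X,\D)$.
\end{lem}

\begin{proof}
Let $\pi:Y\to X$ be a log resolution of the pair. Choose $0<c\le1$ such that no coefficient of $\D_Y$ lies in the interval $(1-c,1)$, and an integer $m\ge2/c$. The ideals $\cJ_k=\cJ(\|m\pi^*(L+\frac1kH)\|)$ decrease with $k$. By (M2) they are all globally generated after twisting by one fixed line bundle. Hence they are equal to a fixed ideal $\cJ$ for $k\gg0$ (this argument is due to Hacon \cite{H}).

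Let $\Sigma$ be the union of the zero set of $\cJ$ and the components of $\D_Y$ of coefficient at least $1$. The closed set $\pi(\Sigma)$ lies in $\NNef(L)\cup\Nklt(X,\D)$. Suppose that the center of $E$ on $Y$ is not contained in $\Sigma$. Then $A_{X,\D}(E)\ge cA_{Y,0}(E)$, because $\D_Y$ has snc support. Also $m\sigma_E(L)\le A_{Y,0}(E)$, because $\cJ$ is trivial at the generic point of the center. So $a(E)\ge c/2$. Thus $W_\varepsilon\subset\pi(\Sigma)$ for $\varepsilon<c/2$.
\end{proof}

\subsection{Chains and their length}\label{SS:length}

A \emph{chain} joining a point $x$ to a closed set $V$ is a sequence of rational curves $C_1,\dots,C_k$ with $x\in C_1$, $C_i\cap C_{i+1}\neq\emptyset$ and $C_k\cap V\ne\emptyset$. The empty chain is allowed if $x\in V$. A morphism maps chains to chains, once the contracted curves are omitted.

Let $B$ be a $\QQ$-Cartier divisor on $X$ and $C\subset X$ an irreducible curve. If $jB$ is Cartier, let $\mu_j$ be the degree of the moving part of the linear series cut out by $|jB|$ on the normalization of $C$. Put $\mu_j=0$ if $C$ lies in the base locus. The asymptotic intersection number of \cite{ELMNP} is $\|B\cdot C\|=\sup_j\mu_j/j$. Since $\mu_{jk}\ge k\mu_j$, one may restrict $j$ to the multiples of any given integer. For $L$ pseff we set
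$$\ell_L(C):=\inf_{H\text{ ample}}\|(L+H)\cdot C\| .$$
If $C$ misses $\NNef(L)$, then $\|(L+H)\cdot C\|=(L+H)\cdot C$ for all $H$, so $\ell_L(C)=L\cdot C$.

\begin{lem}\label{lem:closed}
Let $M$ be an ample divisor on a smooth projective variety $Y$, let $F\subset Y$ be closed and let $\lambda\ge0$. The points which are joined to $F$ by a chain of $M$-degree at most $\lambda$ form a closed set.
\end{lem}

\begin{proof}
This set is the union of $F$ and of the sets $\mathrm{ev}_1(\mathrm{ev}_2^{-1}(F))$, taken over the finitely many non-empty spaces of stable maps $\overline M_{0,2}(Y,\beta)$ with $M\cdot\beta\le\lambda$. These spaces are projective \cite{FP}.
\end{proof}

\subsection{Mori fiber spaces and very free curves}

We need two deep results. The first is \cite[Corollary 1.3.3]{BCHM}.

\begin{thm}[Birkar--Cascini--Hacon--McKernan]\label{thm:bchm}
Let $(Y,B)$ be a $\QQ$-factorial klt pair such that $K_Y+B$ is not pseff. Then some $(K_Y+B)$-minimal model program ends with a Mori fiber space.
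\end{thm}

A morphism $g$ from $\PP^1$ to a smooth variety $G$ is \emph{very free} if $g^*T_G$ is ample. Its deformations cover a dense open set, and a general one avoids any given closed set of codimension at least two \cite[II.3]{K}. The second result is \cite[Theorem 1.1 and Corollary 1.2]{X}, which builds on work of Chen and Tseng \cite{CT}. For the passage from free to very free curves see also \cite[Lemma 5.2]{JLR}.

\begin{thm}[Xu]\label{thm:xu}
The smooth locus of a klt Fano variety of positive dimension contains a very free rational curve.
\end{thm}

\section{Proof of the results}

\subsection{The proof of the main result}

We begin with a standard estimate from logarithmic deformation theory (compare \cite[\S5]{KM}). For a morphism $\gamma$ from $\PP^1$, possibly constant, we write $D\cdot\gamma=\deg\gamma^*\cO(D)$.

\begin{lem}\label{lem:log}
Let $G$ be a smooth projective variety of dimension $d$ and $D$ a reduced snc divisor on $G$. Let $\cB\subset\Hom(\PP^1,G)$ be an irreducible locally closed subset which dominates $G$ under $\gamma\mapsto\gamma(\infty)$. For a general $\gamma\in\cB$, let $k$ be the number of points of $\gamma^{-1}(D)\setminus\{0\}$. Then
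$$\dim\cB\le-(K_G+D)\cdot\gamma+d+k .$$
\end{lem}

\begin{proof}
We shrink $\cB$ so that it is smooth and evaluation at $\infty$ is a smooth morphism to $G\setminus D$. We may also assume that the union of $\cB\times\{0\}$ and the preimage of $D$ in $\cB\times\PP^1$, with its reduced structure, is \'etale over $\cB$. Over an analytic neighborhood of $\gamma$ this union consists of disjoint graphs $t=c_j(\beta)$, $0\le j\le k$, with $c_0=0$. Near the $j$-th graph, a local equation of any component of $D$ pulls back to a unit times a power of $t-c_j(\beta)$.

A tangent vector $v\in T_\gamma\cB$ is a section of $\gamma^*T_G$. The vector field $v+v(c_j)\partial_t$ annihilates $t-c_j(\beta)$. Hence $v+v(c_j)\,d\gamma(\partial_t)$ is a section of $\gamma^*T_G(-\log D)$ near $c_j$. As $v(c_0)=0$, we get $T_\gamma\cB\subset H^0(\PP^1,\cE)$, where
$$\cE:=\gamma^*T_G(-\log D)+d\gamma\bigl(T_{\PP^1}(-c_0)\bigr)\subset\gamma^*T_G .$$
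The first summand contains $d\gamma(T_{\PP^1}(-c_0-\dots-c_k))$, so
$$\deg\cE\le-(K_G+D)\cdot\gamma+k.$$
The bundle $\cE$ agrees with $\gamma^*T_G$ near $\infty$, and $T_\gamma\cB$ generates its fiber there. So $\cE$ is a sum of $d$ line bundles of non-negative degree, and $h^0(\cE)=\deg\cE+d$.
\end{proof}

The degree bound comes from the next proposition. Negative coefficients are allowed in it, so that it applies to resolutions of singular varieties.

\begin{prop}\label{prop:collide}
Let $G$ be a smooth projective variety of dimension $d$, let $D=\sum D_i$ be a reduced snc divisor, and let $\Theta=\sum b_iD_i$ with rational coefficients $b_i<1$. Assume that:
\begin{enumerate}
\item[(i)] $\Lambda:=-(K_G+\Theta)$ is nef, and $\Lambda\cdot C>0$ for every irreducible curve $C\not\subset D$;
\item[(ii)] the open set $U:=G\setminus\bigcup_{b_i<0}D_i$ contains a very free curve $g$ with $D_1\cdot g>0$.
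\end{enumerate}
Then a general point of $G$ is joined to $D_1$ by a chain of $\Lambda$-degree at most $d+1-b_1$.
\end{prop}

\begin{proof}
Note that $b_1\ge0$ by (ii). Let $x\notin D$ be a general point. After deforming and reparametrizing $g$, we have $g(0)=x$ and $g(1)\in D_1$. After replacing $g(t)$ by $g(t^2)$, the bundle $g^*T_G(-2)$ is globally generated. Then the deformations of $g$ with fixed values at $0$ and $1$ are unobstructed, and their values at $\infty$ dominate $G$. Let $\cH$ be an irreducible component of
$$\{f\in\Hom(\PP^1,U)\ :\ f(0)=x,\ f(1)\in D_1\}$$
which contains them. The deformations of $g$ with $f(0)=x$ form a family of dimension $-K_G\cdot g$, and $f(1)\in D_1$ is a single equation. So
\begin{equation}\label{eq:lower}
\dim\cH\ge-K_G\cdot g-1 .
\end{equation}

\emph{Step 1: the two points collide.} Embed $G$ in $\PP^N$ and let $e$ be the degree of $g$. Let $Q$ be the variety of $(N+1)$-tuples of polynomials in $t$ whose maximal degree is $e$, taken up to a scalar. It is an open subset of a projective space, and it contains $\cH$. Taking the coefficients of $t^e$ gives a morphism $Q\to\PP^N$ which extends evaluation at $\infty$. Let $\cZ\subset\CC\times Q$ be the closure of
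$$\cZ^*:=\{(s,f(t/s))\ :\ s\in\CC^*,\ f\in\cH\}.$$
It is irreducible of dimension $\dim\cH+1$. When $s\to0$, the tuple $s^ef(t/s)$ tends to $t^ef(\infty)$. So the fiber of $\cZ$ over $s=0$ is not empty, and it dominates $G$. Choose an irreducible component $\cZ_0$ of this fiber which dominates $G$. Since the fiber is cut out by one equation, $\dim\cZ_0=\dim\cH$.

Write a general element of $\cZ_0$ as $h\gamma$, where $h$ is a monic polynomial and $\gamma$ is a tuple without common root. The equations of $G$ vanish on $h\gamma$, so $\gamma$ is a morphism $\PP^1\to G$, possibly constant. The point $\gamma(\infty)$ is general in $G$. Consider the finite set
$$I:=\bigl(\gamma^{-1}(D)\cup h^{-1}(0)\bigr)\setminus\{0\}\subset\CC .$$
On a dense open subset of $\cZ_0$, the map $h\gamma\mapsto\gamma$ is a morphism to $\Hom(\PP^1,G)$, and the numbers $k=\#(I\cap\gamma^{-1}(D))$ and $k'=\#I-k$ are constant. Along a fiber of this morphism, $h$ has fixed degree and has only $k'$ distinct roots outside the fixed finite set $\gamma^{-1}(D)\cup\{0\}$. So the fibers have dimension at most $k'$. Lemma \ref{lem:log}, applied to a dense open subset of the image, gives
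\begin{equation}\label{eq:upper}
\dim\cH\le-(K_G+D)\cdot\gamma+d+\#I .
\end{equation}

\emph{Step 2: the trees.} Fix such a general $h\gamma$. Choose a smooth connected pointed curve $(\Omega,o)$ and a morphism $\Omega\to\cZ$ which sends $o$ to $(0,h\gamma)$ and $\Omega\setminus\{o\}$ into $\cZ^*$. We regard $s$ as a function on $\Omega$. We obtain a rational map $\varphi:\Omega\times\PP^1\dashrightarrow G$ which is regular away from the points $(o,c)$ with $h(c)=0$. Resolve it by a sequence of blow-ups $\mu:S\to\Omega\times\PP^1$ over these points, and let $\psi:S\to G$ be the resulting morphism.

The fiber of $S$ over $o$ is a divisor $C_0+\sum_{c\in\CC}T_c$. Here $C_0\simeq\PP^1$ and $\psi|_{C_0}=\gamma$. The divisor $T_c$ is zero if $(o,c)$ is not blown up. Otherwise it is effective, and its support is the connected tree of rational curves $\mu^{-1}(o,c)$. For a divisor $E$ on $G$ we write $E\cdot T_c$ for $\psi^*E\cdot T_c$.

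Let $E$ be effective with $\gamma(\PP^1)\not\subset\Supp E$. Let $i_c(E)\ge0$ be the local intersection number at $(o,c)$ of the effective divisor $\mu_*\psi^*E$ with $\{o\}\times\PP^1$. The projection formula gives
\begin{equation}\label{eq:proj}
i_c(E)=\ord_c\gamma^*E+E\cdot T_c .
\end{equation}
We record three facts.
\begin{enumerate}
\item[(a)] If $h(c)=0$, then $\psi(T_c)$ is a connected curve through $\gamma(c)$. Indeed, for a general hyperplane section $E$, formula \eqref{eq:proj} gives $E\cdot T_c=\ord_ch>0$.
\item[(b)] If $b_i<0$, then $i_c(D_i)=0$ for all $c$, because the fibers over $\Omega\setminus\{o\}$ are mapped into $U$.
\item[(c)] The sections $\{t=0\}$ and $\{t=s\}$ both pass through $(o,0)$. Away from that point the first is mapped to $x$ and the second into $D_1$. Hence $i_0(D_1)\ge1$. Moreover $T_0\ne0$, since $x\notin D_1$, and $\psi(T_0)$ contains $x$ and meets $D_1$.
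\end{enumerate}

\emph{Step 3: the count.} For $c\in\CC$ define the \emph{integer}
$$\nu(c):=-K_G\cdot T_c+\ord_c\gamma^*D .$$
It vanishes outside $I\cup\{0\}$. The degree of $\psi^*K_G$ is the same on all fibers of $S\to\Omega$, and $\gamma(\infty)\notin D$. Therefore
\begin{equation}\label{eq:total}
-K_G\cdot g=-(K_G+D)\cdot\gamma+\nu(0)+\sum_{c\in I}\nu(c).
\end{equation}
On the other hand, $-K_G=\Lambda+\Theta$ and \eqref{eq:proj} give
\begin{equation}\label{eq:nu}
\nu(c)=\Lambda\cdot T_c+\sum_ib_i\,i_c(D_i)+\sum_i(1-b_i)\ord_c\gamma^*D_i .
\end{equation}
By (i) and (b), every term on the right is non-negative.

Let $c\in I$. If $\gamma(c)\in D$, the last sum is positive. If not, then $h(c)=0$. By (a) the curve $\psi(T_c)$ then has a component which is not contained in $D$, so $\Lambda\cdot T_c>0$. In both cases the integer $\nu(c)$ is positive, hence at least $1$. Combining this with \eqref{eq:lower}, \eqref{eq:upper} and \eqref{eq:total}, we find
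$$-K_G\cdot g-1\le\dim\cH\le-K_G\cdot g-\nu(0)+d .$$
Thus $\nu(0)\le d+1$. By \eqref{eq:nu} and (c) we also have $\nu(0)\ge\Lambda\cdot T_0+b_1$. So $\Lambda\cdot T_0\le d+1-b_1$. By (c), the curve $\psi(T_0)$ contains a chain of distinct curves from $x$ to $D_1$. As $\Lambda$ is nef, this chain has degree at most $\Lambda\cdot T_0$.
\end{proof}

We now apply this to the fibers of a Mori fiber space.

\begin{prop}\label{prop:mmp}
Let $Y$ be a smooth projective variety and $B$ a $\QQ$-divisor with snc support and coefficients in $[0,1)$. Let $M$ be ample and let $P$ be an effective $\QQ$-divisor. Assume that $K_Y+B+M$ is not pseff, while $K_Y+B+M+P$ is pseff. Then $P$ has a component $E$ such that every point of $Y$ is joined to $E$ by a chain of $M$-degree at most $r(Y)+1-b$, where $b$ is the coefficient of $E$ in $B$. Moreover, a general point of $Y$ lies on a rational curve which meets $E$.
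\end{prop}

\begin{proof}
Replacing $M$ by a general $\QQ$-linearly equivalent divisor, we may assume that $M$ is effective and $(Y,B+M)$ is klt. Theorem \ref{thm:bchm} gives a birational contraction $Y\dashrightarrow Y'$ and a Mori fiber space $f:Y'\to Z$. We denote push-forwards to $Y'$ by primes. The variety $Y'$ is $\QQ$-factorial and klt, $\rho(Y'/Z)=1$, and
$$H:=-(K_{Y'}+B'+M')$$
is $f$-ample. Let $C$ be a general member of a covering family of curves in the fibers of $f$. Pseff divisors have non-negative degree on $C$, so they are $f$-nef. Hence $-K_{Y'}$ is $f$-ample, and a general fiber $G'$ of $f$ is a klt Fano variety. Since $P'-H$ is pseff, $P'\cdot C>0$. So $P$ has a component $E$ such that $E'$ is $f$-ample.

Take a common resolution $p:\widetilde Y\to Y$, $q:\widetilde Y\to Y'$, such that the exceptional locus of $q$ and the strict transforms of $B$ and $E$ together form an snc divisor $\widetilde D$. Every $p$-exceptional divisor is $q$-exceptional. As $Y\dashrightarrow Y'$ is a $(K_Y+B+M)$-minimal model program,
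$$p^*(K_Y+B+M)=-q^*H+R$$
with $R$ effective and $q$-exceptional. Define $\Theta$ by $K_{\widetilde Y}+\Theta=p^*(K_Y+B)-R$. It is supported on $\widetilde D$, its coefficients are smaller than $1$, and $q_*\Theta=B'$. In particular, its negative components are $q$-exceptional, and the strict transform $\widetilde E$ of $E$ has coefficient $b$. Moreover
\begin{equation}\label{eq:Lambda}
-(K_{\widetilde Y}+\Theta)=p^*M+q^*H .
\end{equation}

Let $G=q^{-1}(G')$. This is a smooth projective variety birational to $G'$, and $D=\widetilde D|_G$ is snc. By \eqref{eq:Lambda}, the divisor $\Theta|_G$ satisfies condition (i) of Proposition \ref{prop:collide}. The locus over which $q$ is not an isomorphism meets $G'$ in codimension at least two. By Theorem \ref{thm:xu}, the smooth locus of $G'$ contains a very free curve which avoids this locus. It lifts to a very free curve $g$ on $G$ which misses the negative components of $\Theta$, and $\widetilde E\cdot g>0$ because $E'$ is $f$-ample. So condition (ii) holds, with $D_1$ a component of $\widetilde E|_G$.

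The varieties $G$ are rationally connected and cover a dense open subset of $\widetilde Y$. Hence $\dim G\le r(Y)$. By Proposition \ref{prop:collide} and \eqref{eq:Lambda}, a general point of $G$ is joined to $\widetilde E$ by a chain in $G$ of $p^*M$-degree at most $r(Y)+1-b$. Applying $p$, we obtain the first assertion for a dense set of points of $Y$, and then for all points by Lemma \ref{lem:closed}. The second assertion holds because $G$ meets $\widetilde E$ and any two points of $G$ lie on a rational curve \cite[IV.3.9]{K}.
\end{proof}

The last ingredient is an approximation of $L$ which works for all divisors and all curves at once. The use of multiplier ideals here follows \cite{ELMNP} and \cite[Proposition 3.3]{BP}.

\begin{lem}\label{lem:approx}
Let $L$ be a pseff $\QQ$-Cartier divisor on $X$, let $\pi_0:Y_0\to X$ be a resolution and let $H_0$ be ample on $Y_0$. Let $m$ be large and divisible, and put $\fb=\fb(|m(\pi_0^*L+H_0)|)$. Let $p:Y\to Y_0$ be a resolution with $\fb\cO_Y=\cO_Y(-mN)$. Put $\pi=\pi_0\circ p$ and $M_1=\pi^*L+p^*H_0-N$. Then $M_1$ is nef, and:
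\begin{enumerate}
\item[(i)] $\ord_EN\le\sigma_E(L)$ for every prime divisor $E\subset Y$;
\item[(ii)] $\ell_L(\pi(C))\le M_1\cdot C$ for every irreducible curve $C\subset Y$ not contracted by $\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
The divisor $mM_1$ is base-point-free. Choose $H$ ample on $X$ such that $H_0-\pi_0^*H$ is ample, and let $B=\pi_0^*(L+H)$. For $m$ large and divisible, (M2) shows that $\cO_{Y_0}(m(\pi_0^*L+H_0))\otimes\cJ(\|mB\|)$ is globally generated. So $\cJ(\|mB\|)\subset\fb$, and (M1) gives $\fb(|kmB|)\subset\fb^k$ for all $k\ge1$. In other words, every member of $\pi^*|km(L+H)|$ contains $kmN$. Hence $\ord_EN\le\ord_E\|L+H\|\le\sigma_E(L)$, which is (i).

If $C\subset\Supp N$, then $\pi(C)$ lies in the base locus of all the series $|km(L+H)|$, so $\ell_L(\pi(C))=0$. Otherwise, the moving part of the series cut out by $|km(L+H)|$ on the normalization of $C$ has degree at most
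$$km(p^*B-N)\cdot C\le km\,M_1\cdot C.$$
This moving part is the pull-back of the one on the normalization of $\pi(C)$. So $\|(L+H)\cdot\pi(C)\|\le M_1\cdot C$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Put $a=\max\{a(F),0\}<1$. Choose positive rational numbers $b$ and $\eta$ with
$$1-a-\varepsilon\le b<b+\eta<1-a .$$
Let $\pi_0:Y_0\to X$ be a resolution on which $F$ is a divisor. Let $R_0\ge0$ be the negative part of $\D_{Y_0}$, with the component $F$ removed if it occurs. It is $\pi_0$-exceptional. We claim that some ample divisor $H_0$ on $Y_0$ satisfies
\begin{gather}
H_0+R_0-\eta F\ \text{ is not pseff},\label{eq:notpseff}\\
1-A_{X,\D}(F)+\ord_F\|\pi_0^*L+H_0\|\ge b+\eta.\label{eq:coef}
\end{gather}
Indeed, take $H$ ample on $X$ and write $\pi_0^*H\sim_\QQ H_1+R_1$, with $H_1$ ample and $R_1$ effective. Let $H_0=\frac1kH_1$ with $k\gg0$. Then \eqref{eq:notpseff} holds by Lemma \ref{lem:exc}, since the pseff cone is closed. Moreover
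$$\ord_F\|\pi_0^*L+H_0\|\ge\ord_F\|L+\tfrac1kH\|-\tfrac1k\ord_FR_1,$$
and the right-hand side tends to $\sigma_F(L)$. As $1-a(F)>b+\eta$, we get \eqref{eq:coef}.

Apply Lemma \ref{lem:approx}, choosing $Y$ so that $\Gamma:=\D_Y+N$ has snc support. Then
$$K_Y+\Gamma+M_1=p^*H_0 .$$
By \eqref{eq:coef}, the coefficient of $F$ in $\Gamma$ is at least $b+\eta$. By Lemma \ref{lem:approx}(i), the coefficient of any prime divisor $E$ in $\Gamma$ is at most $1-a(E)$. Let $\mathcal F$ be the set which consists of $F$ and the components of $\Gamma$ of coefficient greater than $1$. Then every $E\in\mathcal F$ satisfies $E=F$ or $a(E)<0$.

Write $\Gamma=\Gamma^+-R$, with $\Gamma^+$ and $R$ effective and without common components. Let $B_1$ be obtained from $\Gamma^+$ by lowering the coefficient of each member of $\mathcal F$ to $b$, and let $P=\Gamma^+-B_1$. The coefficients of $B_1$ lie in $[0,1]$. The components of $P$ are the members of $\mathcal F$, and $P\ge\eta F$. We have
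\begin{equation}\label{eq:B1}
K_Y+B_1+M_1=p^*H_0+R-P .
\end{equation}
Since $p_*R\le R_0$, the push-forward of this divisor to $Y_0$ is at most $H_0+R_0-\eta F$. So \eqref{eq:B1} is not pseff.

Choose an ample divisor $H_Y$ on $Y$ so small that $K_Y+B_1+M_1+H_Y$ is not pseff. Then choose a rational number $0<\tau<1$ such that $H_Y-\tau\lfloor B_1\rfloor$ is ample. Put
$$B=B_1-\tau\lfloor B_1\rfloor,\qquad M=M_1+H_Y .$$
The coefficients of $B$ lie in $[0,1)$, and the members of $\mathcal F$ still have coefficient $b$. The divisor $M$ is ample and $K_Y+B+M$ is not pseff. On the other hand,
$$K_Y+B+M+P=p^*H_0+R+(H_Y-\tau\lfloor B_1\rfloor)$$
is pseff. By Proposition \ref{prop:mmp} there is $E\in\mathcal F$ to which every point of $Y$ is joined by a chain of $M$-degree at most
$$r(Y)+1-b\le r(X)+a+\varepsilon .$$
The images of these chains join every point of $X$ to $V=\pi(E)$. By Lemma \ref{lem:approx}(ii), their lengths satisfy the same bound. The last assertion of the theorem follows from the last assertion of Proposition \ref{prop:mmp}.
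\end{proof}

\subsection{The proof of the consequences of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For every large integer $j$ we have $W(X,\D)=\overline{W_{1/j}}$. This set is not empty, so there is a divisor $F_j$ with $a(F_j)\le1/j$. Apply Theorem \ref{thm:gen} to $F_j$ with $\varepsilon=1/j$. We obtain an irreducible closed set $V_j\subset W_{1/j}$ such that $d_L(x,V_j)\le r(X)+2/j$ for all $x$, and such that a general point lies on a rational curve meeting $V_j$. One of the finitely many irreducible components of $W(X,\D)$ contains $V_j$ for infinitely many $j$. This component has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nef}]
Since $L$ is nef, $W(X,\D)=\Nklt(X,\D)$ and $\ell_L(C)=L\cdot C$ for every curve $C$. If $mL$ is Cartier, the lengths of chains are non-negative multiples of $1/m$. So the infimum which defines $d_L$ is attained, and the first assertion follows from Theorem \ref{thm:main}.

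If the pair is log-canonical, no divisor has $a(E)<0$, and a log-canonical center $V$ is the center of a divisor $F$ with $a(F)=0$. Theorem \ref{thm:gen} then gives $d_L(x,V)\le r(X)+\varepsilon$ for all $x\in X$ and all $\varepsilon>0$. This proves the second assertion.
\end{proof}

\end{document}
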